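\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{The Inverse Participation Ratio of Fully Connected Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how strongly the eigenfunctions of a fully connected Neumann graph are localized. For $V$ vertices and arbitrary incommensurate bond lengths, we prove that all but a vanishing fraction of the eigenfunctions have inverse participation ratio $(\kappa_2+o(1))/V$. The constant is given by the unique non-real solution of a cavity equation. It is strictly larger than the value obtained from the period-two orbits. We find the corresponding limit for every moment of order $q>1/2$. In particular the inverse participation ratio is self-averaging, and its rescaled distribution shrinks to a point.
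\end{abstract}

\section{Introduction}

Quantum graphs are a standard testing ground for quantum chaos \cite{KS,BG26}. The fully connected graph with Neumann conditions is among the most studied examples. Numerically its levels follow random-matrix theory, but its eigenfunctions do not. Kaplan \cite{Kap} traced the excess localization on Neumann graphs of large valency $v$ to the orbits which bounce on a single bond. He wrote the mean inverse participation ratio (IPR), in units of its ergodic value, as $Fv/4$. The factor $F$ had to be measured. On ring graphs he found $4\le F\le5$, whereas complex Gaussian fluctuations would give $2$.

In the work of Schanz and Kottos \cite{SK}, reviewed in \cite{K05}, the bulk of the IPR distribution of fully connected graphs was seen numerically to scale with its mean. It was attributed to the same period-two orbits, while strong scars were found on triangles. A saddle-point theory of eigenfunction statistics was developed in \cite{GKP}. Rigorous results cover star graphs \cite{BKW,Nie}, the possible quantum limits of a fixed graph \cite{CdV,BW18}, entropy bounds \cite{KaS}, and quantum ergodicity on expanders \cite{AISW}. None of these works determines the IPR of the fully connected graph.

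The closest result for random matrices is due to Aggarwal, Lopatto and Marcinek \cite{ALM}. For almost every tail index and small energies, they show that eigenvector entries of L\'evy matrices are Gaussians with a random variance. Gaussian waves on sparse random graphs are treated in \cite{BS,DM}. These theorems do not apply here. Our vertex matrix has Cauchy tails, its diagonal is of order one and is built from the same phases as the other entries, and the IPR is a singular function of the vertex values.

We prove that a typical eigenfunction has
\[
{\cal I}=\frac{1+o(1)}V\cdot\frac32\,\E\frac1{y+y'},
\]
where $y,y'$ are independent copies of a local density of states. The proof uses several known tools: Cauchy averaging \cite{Llo}, fractional moments \cite{AM}, cavity equations on trees \cite{AAT,BCC}, and the Lorentzian ensemble \cite{Bro}. Its central step inserts into the graph finitely many vertices with many weak bonds. This does not change the law of the graph asymptotically, yet it acts like the addition of a Lorentzian random matrix.

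Section 2 contains the definitions and the precise theorem. The cavity equation is derived and analyzed in Section 3. Section 4 gives the law of the Green function at real energy, and Section 5 applies it to the wavefunctions. We conclude in Section 6.

\section{Fully connected graphs: basic facts}

The graph has $V$ vertices and $B=V(V-1)/2$ bonds, whose lengths $L_b$ are linearly independent over $\mathbb Q$. An eigenfunction solves $-\psi''=k^2\psi$, is continuous, and has outgoing derivatives adding up to zero at each vertex. On the bond $b$ a real eigenfunction is a sinusoid of amplitude ${\cal A}_b$. Each of the two directed bonds $d$ over $b$ carries the intensity $|a_d|^2={\cal A}_b^2/(2\sum_{b'}{\cal A}_{b'}^2)$. We set
\[
{\cal I}_q=\sum_{d=1}^{2B}|a_d|^{2q},
\]
so that ${\cal I}={\cal I}_2$ is the IPR of \cite{K05}.

Let $\{x_j\}$ be a Poisson process on $\mathbb R$ of intensity $1/\pi$. The \emph{cavity equation} is
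\begin{equation}\label{cav}
Z\stackrel{\rm law}=\Big(\lim_{R\to\infty}\sum_{|x_j|\le R}\frac1{x_j+Z_j}\Big)^{-1},
\end{equation}
where the $Z_j$ are copies of $Z$, independent of each other and of $\{x_j\}$. A solution is \emph{admissible} if $\Im Z\ge0$, $\P(\Im Z>0)>0$ and $\E|Z|^{2/3}<\infty$.

\begin{theorem}\label{main}
Equation \eqref{cav} has exactly one admissible solution. Let $y,y'$ be independent copies of $\Im Z$. For $q>1/2$ the constant
\begin{equation}\label{kappa}
\kappa_q=\frac{2^q\,\Gamma(q+\frac12)\Gamma(q-\frac12)}{\pi\,\Gamma(q)}\;\E\,(y+y')^{1-q}
\end{equation}
is finite. For every $\delta>0$, the upper density in the spectrum of the eigenfunctions with
\[
|V^{q-1}{\cal I}_q-\kappa_q|\ge\delta
\]
tends to zero as $V\to\infty$, uniformly in the lengths. Moreover $\kappa_2=\frac32\E(y+y')^{-1}>\frac34$.
\end{theorem}

\paragraph{The vertex matrix.}
Put $\theta_b=kL_b$ and
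\[
x_b=V\tan\theta_b,\qquad\sigma_b=\operatorname{sign}\cos\theta_b,\qquad\omega_b=(1+x_b^2/V^2)^{1/2}.
\]
The vertex values $f$ of $\psi$ satisfy $hf=0$ \cite{KS}, where
\[
h_{uu}=\frac1V\sum_v\cot\theta_{uv}=\sum_v\frac1{x_{uv}},\qquad
h_{uv}=-\frac1{V\sin\theta_{uv}}=-\frac{\sigma_{uv}\omega_{uv}}{x_{uv}}.
\]
For $b=\{u,v\}$ we have ${\cal A}_b^2=(f_u^2+f_v^2-2f_uf_v\cos\theta_b)/\sin^2\theta_b$. In terms of the \emph{current} $J_b=(f_u-\sigma_bf_v)/x_b$ this gives
\begin{equation}\label{AJ}
\big|{\cal A}_b/V-|J_b|\big|\le2(|f_u|+|f_v|)/V .
\end{equation}

\paragraph{The energy average.}
We use the following facts from \cite{BG00,BW10,CdV}. As $k$ runs through the spectrum, the points $(\theta_b)$ equidistribute on the regular part of the secular manifold in $(\mathbb R/2\pi\mathbb Z)^B$. The limit measure is proportional to $\sum_bL_b\mathsf n_b\,dS$, where the unit normal $\mathsf n$ is proportional to $({\cal A}_b^2)_b$. At regular points the eigenfunction is unique and varies continuously. The remaining eigenvalues have density zero.

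By the area formula, $\mathsf n_b\,dS$ is Lebesgue measure in the phases other than $\theta_b$, summed over the roots $\theta_b$ of the secular equation. That equation is quadratic in $e^{i\theta_b}$, so there are at most two roots. By Weyl's law there are almost always exactly two. All bonds are equivalent and ${\cal I}_q$ is invariant under relabelling. Hence the limit law of ${\cal I}_q$ does not depend on the lengths, and is obtained as follows:
\begin{equation}\label{rule}
\text{draw all phases except $\theta_{12}$ independently and uniformly, and pick a root $\theta_{12}$ at random.}
\end{equation}

\paragraph{Phase averages.}
From now on $h$ has independent uniform phases. Then $x_b$ has the Cauchy density $1/(\pi V\omega_b^2)$, and $\sigma_b$ is an independent uniform sign. We write $X=O_P(\delta)$ if $X/\delta$ is tight, and $o_P(1)$ for convergence to zero in probability.

Suppose $\Phi$ is holomorphic in the variables $e^{i\theta_b}$ on the unit polydisc, with $\Im\Phi\ge0$. Applying the mean value property to $\Phi$ and $(\Phi/i)^{2/3}$, and then Fatou's lemma, gives
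\begin{equation}\label{frac}
\E\Im\Phi\le\Im\Phi(0),\qquad\E|\Phi|^{2/3}\le2|\Phi(0)|^{2/3}.
\end{equation}
On the polydisc $\Im h\le0$, and at its centre $h=-i(1-1/V)$. Let $H=h+\Lambda$ with $\Lambda$ real, diagonal and independent of $h$, and let $G=G(\eta)=(H-i\eta)^{-1}$ for $\eta\ge0$. Then \eqref{frac} holds with $|\Phi(0)|\le2$ for $\Phi=V^{-1}\tr G$, and for $\Phi=p^TGp$ with $p$ a real unit vector independent of $h$. The same is true for minors, and after deleting a bond.

With the Ward identity $\eta\|Gp\|^2=\Im p^TGp$ we obtain
\begin{equation}\label{ward}
\E\,\#\{\text{eigenvalues in }[-\eta,\eta]\}\le4V\eta,\qquad\E|G_{uv}|^2\le\frac C{V\eta}\quad(u\ne v).
\end{equation}
The second bound requires the entries of $\Lambda$ to be exchangeable.

\section{The cavity equation}

Section 4 will need a potential. We call $\Lambda$ \emph{weak} if it is independent of $h$, has exchangeable entries, and $\E\min(1,|\Lambda_{11}|)\le V^{-1/2}$. In this section $H=h+\Lambda$ with $\Lambda$ weak, and all estimates are uniform in $\Lambda$. We take $\eta=n/V$ with an integer $1\le n\le V$, and write $y_v=\Im G_{vv}$.

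The notation $X\simeq X'$ means $\E\min(1,|X-X'|)\le Cn^{-c}$. For variables with bounded moments of order $2/3$ it implies $\E|X-X'|^{1/2}\le Cn^{-c}$, with new constants.

Fix a vertex $v$ and abbreviate $x_u=x_{vu}$. Deleting $v$ together with its bonds gives a matrix $H'$ independent of these bonds. Let $Z_u=(H'-i\eta)^{-1}_{uu}$. The minor of $H$ at $v$ is $H'+D$ with $D=\diag(1/x_u)$. We denote its resolvent by $G^{(v)}$, and put $w_u=h_{uv}$ and
\[
t(x,Z)=\frac{\omega^2}{x+Z}-\frac x{V^2},\qquad S=\sum_{u\ne v}t(x_u,Z_u)-i\eta .
\]

\begin{lemma}\label{one}
$G_{uu}\simeq Z_u$ for $u\ne v$, and $G_{vv}\simeq1/S$.
\end{lemma}

\begin{proof}
We have $\sum_u|G_{uu}-G^{(v)}_{uu}|=\sum_u|G_{uv}|^2/|G_{vv}|\le1/\eta$. By exchangeability $G_{uu}\simeq G_{uu}^{(v)}$.

To remove $D$, take independent copies $D_0=D,D_1,\dots,D_n$ and put
\[
X=\Theta\big((H'+D_0+\dots+D_n)^{-1}_{uu}\big),\qquad\Theta(z)=\frac{z-i}{z+i}.
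\]
Averaging $X$ over $D_j$ replaces $D_j$ by $-i/V$. Thus $\E[X|H',D_0]=\Theta(G^{(v)}_{uu})$ and $\E[X|H']=\Theta(Z_u^+)$, where $Z_u^+$ is $Z_u$ taken at $\eta+1/V$. The $n+1$ differences $\E[X|H',D_j]-\E[X|H']$ have the same law and are projections of $X$ on orthogonal subspaces. By Bessel's inequality each has second moment at most $1/n$. Also $|Z_u^+-Z_u|\le\Im Z_u/n$. With \eqref{frac} this proves $G^{(v)}_{uu}\simeq Z_u$.

Let $\tilde Z_u$ be $G^{(v)}_{uu}$ with $D_{uu}$ set to zero. Then $\tilde Z_u-G_{uu}^{(v)}=\tilde Z_uG_{uu}^{(v)}/x_u$, so $\tilde Z_u\simeq Z_u$. Schur's formula reads
\[
\frac1{G_{vv}}=\Lambda_{vv}-i\eta+\sum_ut(x_u,\tilde Z_u)-O,\qquad O=\sum_{u\ne u'}w_uw_{u'}G^{(v)}_{uu'}.
\]
The variable $x_u$ is independent of $(Z_u,\tilde Z_u)$. Therefore
\[
\E\min\big(1,|t(x_u,\tilde Z_u)-t(x_u,Z_u)|\big)
\le\E\int\frac{dx}{\pi V}\min\Big(1,\frac{|\tilde Z_u-Z_u|}{|x+\tilde Z_u||x+Z_u|}\Big)
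\le\frac CV\E|\tilde Z_u-Z_u|^{1/2}.
\]
Summing over $u$, we may replace $\tilde Z_u$ by $Z_u$.

It remains to bound $O$. The matrix $G^{(v)}$ does not depend on the signs $\sigma_{vu}$. Hence the sign average of $|O|^2$ is $2\sum_{u\ne u'}|w_uw_{u'}G^{(v)}_{uu'}|^2$. Let $g$ be the $(u,u')$ block of $G^{(v)}$ with $D_{uu}$ and $D_{u'u'}$ set to zero. Put $p=x_u+g_{11}$, $p'=x_{u'}+g_{22}$ and $\Delta=pp'-g_{12}^2$. Then
\[
G^{(v)}_{uu'}=g_{12}x_ux_{u'}/\Delta,\qquad x_u+\tilde Z_u=\Delta/p',\qquad x_{u'}+\tilde Z_{u'}=\Delta/p.
\]
With probability $1/4$, independently of $g$, both $|x_u|$ and $|x_{u'}|$ exceed $V\ge\|g\|$. In that case $|g_{12}|\le5|G^{(v)}_{uu'}|$. So \eqref{ward} gives $\E|g_{12}|^2\le C/n$.

Outside an event of probability at most $\tau<1$, all $|x_u+\tilde Z_u|$ are at least $\tau$. Then $|\Delta|\ge\tau\max(|p|,|p'|)$ for every pair. Over this region
\[
\iint\min(1,|g_{12}/\Delta|^2)\,dx_u\,dx_{u'}\le C|g_{12}|^2/\tau^2 .
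\]
To see this, assume $|p|\le|p'|$ by symmetry. Where $|p'|\ge\tau/2$, the integral over $x_u$ is at most $C|g_{12}|^2/(\tau|p'|^2)$, and we integrate that over $x_{u'}$. Where $|p'|<\tau/2$, the constraint forces $|p'|\le2|g_{12}|^2/\tau$, so the area is at most $4|g_{12}|^2$.

Summing over pairs gives $\E\min(1,|O|^2)\le\tau+C/(n\tau^2)$, and we choose $\tau=n^{-1/3}$. Thus $1/G_{vv}\simeq S$, and \eqref{frac} allows us to invert.
\end{proof}

Equation \eqref{cav} also has real solutions, which would describe localized states. The next lemma excludes them down to the scale of the level spacing. Put
\[
\varphi(y)=\min(\sqrt y,1),\qquad a(n)=V^{-1}\sum_v\varphi(y_v).
\]
Let $\Omega=\Omega(\alpha,n_0)$ be the event that, for every power of two $n\in[n_0,V]$,
\[
a(n)>\alpha\qquad\text{and}\qquad V^{-1}\sum_v|G_{vv}|^{1/2}\le(\ln n)^2 .
\]

\begin{lemma}\label{good}
For each $\epsilon>0$ there are $\alpha>0$ and $n_0$ such that $\P(\Omega)\ge1-\epsilon$ for all large $V$.
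\end{lemma}

\begin{proof}
Condition on $H'$, and let $a=V^{-1}\sum_u\varphi(\Im Z_u)$ and $y=\Im(1/S)$. We first show that
\begin{equation}\label{gain}
\E[\varphi(y)\,|\,H']\ge c\,a\ln(1/a)\qquad\text{if }a\ge V^{-1/2}.
\end{equation}
Split the vertices $u$ into halves $U_1,U_2$, with $U_1$ contributing at least half of $a$. Write $S=S_1+S_2-i\eta$ accordingly. Let $T_u=-\Im t(x_u,Z_u)=\omega_u^2\Im Z_u/|x_u+Z_u|^2$. Then
\[
\E\min(1,T_u/a^2)\ge c\,\varphi(\Im Z_u)/(aV).
\]
If $\Im Z_u\le1/(2a^2)$, this follows by integrating over $|x+\Re Z_u|^2\le\Im Z_u/(2a^2)$. Otherwise integrate over $|x+\Re Z_u|\le\Im Z_u$. Both ranges lie in $|x|\le2V$.

By independence $\E\exp(\Im S_1/a^2)\le e^{-c}$. The function $t(\cdot,Z)$ maps the upper half-plane into the lower one, and $t(iV,Z)=-i/V$. So $S_1$ is tight, as in \eqref{frac}. Hence, with probability at least $c$, we have $|\Im S_1|\ge ca^2$ and $|S_1|\le C$.

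Fix such an $S_1$, and let $\E_2$ be the average over $S_2$. For $\sqrt a\le\tau\le1$ the mean value property gives
\[
c\le\Im\frac1{S_1-i(|U_2|/V+\eta+\tau)}=\E_2\Im\frac1{S-i\tau}
\le\E_2\frac\tau{|S|^2+\tau^2}+\frac{\E_2\varphi(y)}{\sqrt a}.
\]
Integrate against $d\tau/\tau$. The first term on the right becomes at most $2\E_2[1/\max(|S|,\sqrt a)]$. Since $y=|\Im S|/|S|^2$, we have $\varphi(y)\ge ca/\max(|S|,\sqrt a)$. Thus $c\ln(1/a)\le Ca^{-1}\E_2\varphi(y)$, which proves \eqref{gain}.

Let $\chi\ge0$ be Lipschitz, equal to $1$ on $[\alpha/2,\alpha]$ and supported in $[\alpha/4,2\alpha]$. For small $\alpha$ the right side of \eqref{gain} exceeds $4\alpha$ on this support. Exchangeability and Lemma \ref{one} give
\[
2\alpha\,\E\chi(a(n))\ge\E[a(n)\chi(a(n))]=\E[\varphi(y_v)\chi(a(n))]\ge4\alpha\,\E\chi(a(n))-C_\alpha n^{-c}.
\]
So $\P(\alpha/2\le a(n)\le\alpha)\le C_\alpha n^{-c}$, which is summable over powers of two.

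At the largest power of two, $\eta>1/2$ and $y_v\ge\eta/(\|He_v\|^2+\eta^2)$, where $\|He_v\|$ is tight. There $a(n)>\alpha$ with probability at least $1-\epsilon/2$, if $\alpha$ is small. Since $a(n/2)\ge a(n)/\sqrt2$, the sequence cannot jump over $[\alpha/2,\alpha]$ as $n$ decreases. The second condition in $\Omega$ fails with probability at most $C/(\ln n)^2$, which is also summable. It remains to take $n_0$ large.
\end{proof}

The uniqueness proof below uses the equality case of current conservation, in the spirit of \cite{ASW}.

\begin{lemma}\label{local}
Equation \eqref{cav} has a unique admissible solution. It satisfies $\Im Z>0$ almost surely and $\E Z=i$, and $\Im Z$ is not constant. If $n\to\infty$ along powers of two and $n/V\to0$, then any fixed $k\times k$ principal block of $G$ converges in law to $\diag(Z_1,\dots,Z_k)$, with independent copies $Z_j$ of $Z$.
\end{lemma}

\begin{proof}
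\emph{Continuity.} We have $t(x,Z)-1/x=-\omega^2Z/(x(x+Z))$. The integral of $\min(1,|Z|/|x(x+Z)|)$ over $|x|>R$ is at most $C|Z|^{1/2}$, and tends to zero as $R\to\infty$ for bounded $Z$. The sum of $1/x$ over $|x|>R$ is centred with variance at most $C/R$. So the tails of $S$ and of the sum in \eqref{cav} are small in probability, uniformly over laws with bounded $2/3$-moment. On such laws the sum in \eqref{cav} depends continuously on the law of $Z$, and it is the limit of $S$ by Poisson convergence.

\emph{Existence.} Let $\nu_V$ be the empirical law of the $G_{vv}$, and let $\nu$ be a possibly random subsequential limit. By \eqref{frac} and Lemma \ref{good}, $\nu$ almost surely has a finite $2/3$-moment and is not carried by $\mathbb R$. For bounded continuous $\Phi,\chi$ we have $\E[\nu_V(\Phi)\chi(\nu_V)]=\E[\Phi(G_{vv})\chi(\nu_V)]$. By Lemma \ref{one} this becomes $\E[\nu(\Phi)\chi(\nu)]=\E[({\cal T}\nu)(\Phi)\chi(\nu)]$, where ${\cal T}\nu$ is the law of the right side of \eqref{cav}. Hence $\nu={\cal T}\nu$ almost surely.

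For any admissible solution, $|Z|\le1/T$ with $T=\sum_j\Im Z_j/|x_j+Z_j|^2$. A single Poisson point gives $\P(T<s)\le\exp(-c/\sqrt s)$ for small $s$. So $\Im Z>0$, and $Z$ has all moments. Since $T$ is unbounded, $\Im Z$ is not constant.

\emph{Uniqueness.} Take two admissible laws, and let \eqref{cav} act on pairs $(Z^1,Z^2)$ with common points $x_j$. This is a continuous map of the compact convex set of their couplings into itself. By the Schauder--Tychonoff theorem it has a fixed point. Put
\[
\delta=|Z^1-Z^2|,\qquad\gamma=(\Im Z^1\Im Z^2)^{1/2},\qquad p_j=|x_j+Z_j^1|^{-1}|x_j+Z_j^2|^{-1}.
\]
Subtracting the two equations gives the first inequality below. Taking imaginary parts and using Cauchy--Schwarz gives the second:
\begin{equation}\label{two}
\delta\le|Z^1Z^2|\sum_jp_j\delta_j,\qquad\gamma\ge|Z^1Z^2|\sum_jp_j\gamma_j .
\end{equation}
Let hats denote an independent pair, and set
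\[
W=\int\frac{dx}\pi\,|x+Z^1+\hat Z^1|^{-1}|x+Z^2+\hat Z^2|^{-1}.
\]
By Cauchy--Schwarz $W\hat\gamma\le1$. By symmetry, therefore, $\E[W\delta\hat\gamma]=\E[W\gamma\hat\delta]<\infty$.

Adding the point $(x,\hat Z)$ to the Poisson process turns $Z$ into a value $Z_+$ with $Z/(x+Z+\hat Z)=Z_+/(x+\hat Z)$. So \eqref{two} and Mecke's formula give
\[
\E[W\delta\hat\gamma]\le\E\Big[|Z^1Z^2|\sum_{j\ne l}p_jp_l\delta_j\gamma_l\Big]\le\E[W\gamma\hat\delta].
\]
Both inequalities are thus equalities. If $\P(\delta>0)>0$, the second inequality in \eqref{two} is almost surely an equality. Then the ratio
\[
\frac{\Im Z_j^1\,|x_j+Z_j^2|^2}{\Im Z_j^2\,|x_j+Z_j^1|^2}
\]
is the same for all $j$. But when $\delta_j>0$ it is a non-constant rational function of $x_j$, and almost surely no other point gives the same value. Hence $\delta=0$.

It follows that $\nu_V$ has a deterministic limit. The claim on blocks follows from exchangeability and \eqref{ward}. Finally take $\Lambda=0$ and $\Phi(z)=z/(1-i\epsilon z)$. The mean value property gives $\E\Phi(Z)=\Phi(i)$ in the limit, and $\epsilon\to0$ yields $\E Z=i$.
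\end{proof}

We also need tail bounds. For a set $\cal S$ of at most two vertices other than $v$, define
\[
{\cal D}_v=\eta\operatorname{dist}^2\big(G^{(v)}w,\ \operatorname{span}\{G^{(v)}e_u:u\in{\cal S}\}\big).
\]

\begin{lemma}\label{tail}
Fix $\alpha$ and $n_0$. For powers of two $n\in[n_0,V]$,
\[
\P({\cal D}_v<1/n,\ \Omega\mid\Lambda)\le C\exp(-cn^{1/10}).
\]
For fixed $\ell,p\ge1$, the moments $\E[\,|G_{uv}(\ell/V)|^p1_\Omega\mid\Lambda]$ are bounded uniformly in $V,u,v,\Lambda$.
\end{lemma}

\begin{proof}
We may take $n$ large. Let $R=n^{1/10}$ and $I=\{u:x_u\in[R,2R]\}$. We freely discard events of probability $Ce^{-cR}$. In particular $cR\le|I|\le R$.

Redraw the $x_u$ with $u\in I$, conditioned to lie outside $[R,2R]$. The resulting values $x^\circ$ and minor resolvent $G^\circ$ are independent of $I$. The change has rank at most $R$, so $V^{-1}\sum_u|G_{uu}-G^\circ_{uu}|\le CR/n$. It therefore suffices to work under the following conditions, which do not involve $I$:
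\begin{itemize}
\item a fraction at least $\alpha/4$ of the sites has $\Im G^\circ_{uu}\ge\alpha^2/16$;
\item all but a fraction $o(1)$ of the sites have $|G^\circ_{uu}|\le n^{1/20}$ and $|x_u^\circ|\ge R$.
\end{itemize}
Reveal the sites of $I$ in random order. Call $u$ tame if it satisfies the bounds in the second condition and $|G^\circ_{uu'}|\le n^{-1/4}$ for all earlier tame $u'$. By the Ward identity each new site is tame with conditional probability $1-o(1)$. Let $T$ be the tame set. By Chernoff's bound $|I\setminus T|\le\alpha|I|/32$, and at least $\alpha|I|/8$ tame sites have $\Im G^\circ_{uu}\ge\alpha^2/16$.

The columns $\sqrt\eta\,G^\circ e_u$, $u\in T$, have Gram matrix $\Im G^\circ_{TT}$, whose off-diagonal part has norm $o(1)$. So they form a matrix with at least $\alpha|I|/8$ singular values above $c\alpha$. Restoring the true $x_u$ on $T$ multiplies this matrix by $(1+\Delta G^\circ_{TT})^{-1}=1+o(1)$, where $\Delta$ is diagonal and $\|\Delta\|\le2/R$. Restoring them on $I\setminus T$, and projecting out the span in ${\cal D}_v$, changes it by rank at most $|I\setminus T|+2$. At least $j\ge cR$ singular values stay above $c\alpha$.

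The signs $\sigma=(\sigma_{vu})_{u\in T}$ are still independent of all this, and $|w_u|\ge1/(2R)$ on $T$. Hence
\[
{\cal D}_v^{1/2}\ge cR^{-1}\|\Pi(\sigma-\sigma_0)\|,
\]
with a projection $\Pi$ of rank $j$ and a vector $\sigma_0$ that do not depend on $\sigma$. The last norm is convex and $1$-Lipschitz in $\sigma$, with mean square at least $j$. By Talagrand's convex concentration inequality, used as in \cite{TV}, it exceeds $\sqrt j/2$ outside probability $Ce^{-cj}$. This proves the first claim.

Schur's formula gives $|G_{vv}|\le1/{\cal D}_v$. Away from $v$, the vector $Ge_u$ equals $G^{(v)}(e_u-wG_{vu})$, so $|G_{vu}|^2{\cal D}_v\le y_u$ when $u\in\cal S$. Thus on $\Omega$ any given entry of $G(n/V)$ is at most $n$, up to the exceptional probability above. For $n\ge\ell$ the resolvent identity gives
\[
|G_{uv}(\ell/V)-G_{uv}(n/V)|\le(n/\ell)\sqrt{y_uy_v}\le n^2 .
\]
Since also $\|G(\ell/V)\|\le V$, summing over $n$ bounds every moment.
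\end{proof}

\section{The statistics of the Green function}

Let ${\cal C}_k$ be the real symmetric $k\times k$ matrix with density proportional to $\det(1+{\cal C}^2)^{-(k+1)/2}$. For complex symmetric ${\cal Z}=X+iY$ with $Y>0$, let ${\cal P}_{\cal Z}$ be the law of $X+Y^{1/2}{\cal C}_kY^{1/2}$. We use the covariance of this Lorentzian family \cite{Hua,Bro}. If $\cal X$ has law ${\cal P}_{\cal Z}$, then $\Psi({\cal X})$ has law ${\cal P}_{\Psi({\cal Z})}$ for
\begin{equation}\label{mob}
\Psi({\cal X})=-{\cal X}^{-1}\qquad\text{and}\qquad\Psi({\cal X})=A+b^T{\cal X}b .
\end{equation}
Here $A$ is real symmetric, and $b$ is real with full column rank.

\begin{proposition}\label{real}
A fixed $k\times k$ principal block $\cal G$ of $h^{-1}$ converges in law to the mixture of ${\cal P}_{\diag(Z_1,\dots,Z_k)}$ over independent admissible solutions $Z_j$ of \eqref{cav}.
\end{proposition}

\begin{proof}
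We use integers $r$ and $N\ge k$, a power of two $m$, and $s=m/N$. Limits are taken in the order $V,r,N,m\to\infty$, and each estimate is understood after the earlier limits. We work on the graph with $V+N+1$ vertices but keep the scale factor $V$ in $h$. This changes $\cal G$ by a factor tending to one.

\emph{Step 1: inserting hubs.} Let $d_1,\dots,d_N$ be the eigenvalues of ${\cal C}_N/s$. Choose uniformly $N+1$ disjoint stars with $r$ leaves each, and call their centres the hubs $0,\dots,N$. On each star bond redraw $x$ uniformly in $\pm[r^{1/4},r^{1/4}+1/r]$, leaving $\sigma$ uniform. At hub $i\ge1$ use the plus sign $\lfloor(r+r^{3/4}d_i)/2\rfloor$ times. At hub $0$ use it so often that the total is $\lfloor(2N+3)r/4\rfloor$. If $\max|d_i|>r^{1/8}$, an event of vanishing probability, use $d=0$ in this rule.

This changes the law of the phases by $o(1)$ in total variation as $V\to\infty$. Indeed, given $d$, the likelihood ratio is an average over placements of products of one-bond factors. Each factor has mean one and size $O(V)$. Two placements sharing $j\ge1$ bonds share at least $j+1$ vertices. This has probability $O(V^{-j-1})$, and the mean of their product is then $O(V^j)$. The second moment of the ratio is therefore $1+O(1/V)$.

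We may thus work in the modified graph, and assume that none of the $k$ marked vertices is a hub. Let $M$ be the block of the vertex matrix on the $V$ other vertices. It has the form $h+\Lambda$, where $\Lambda$ collects the terms $1/x$ of the bonds to the hubs and is weak for large $V$. Since the total number of plus signs is fixed, \emph{$M$ is independent of $d$}.

Multiply the hub rows and columns by $r^{-1/4}$. The star bonds then give a $V\times(N+1)$ border $W$. Each column has $r$ entries of modulus $r^{-1/2}(1+O(1/r))$, with signs independent of everything else. Their contribution to the hub block is $\hat d+o(1)$, where $\hat d=\diag(d_0,\dots,d_N)$ and $d_0\sim r^{1/4}/2$.

The other bonds at the hubs contribute $r^{-1/4}w^0$ to the border and $r^{-1/2}h^0$ to the hub block. For real $p,z$, the form
\[
(p-w^0z)^TM^{-1}(p-w^0z)-z^Th^0z
\]
is holomorphic in the phases that were not redrawn. It is minus the stationary value, with hub coordinates fixed at $z$, of a quadratic form with non-positive imaginary part and real source $p$. Hence its imaginary part is non-negative. By \eqref{frac} it is tight for bounded $p,z$, uniformly in $r$. By polarization these bonds are negligible.

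Let $Q$ be the matrix of the $k$ marked basis vectors. Schur's formula now gives
\begin{equation}\label{schur}
{\cal G}=Q^TM^{-1}Q+b^T\big(\hat d-W^TM^{-1}W+o_P(1)\big)^{-1}b,\qquad b=W^TM^{-1}Q+o_P(1).
\end{equation}

\emph{Step 2: the leaves are a fair sample.} Fix $\ell\ge1$, and put $\eta=\ell/V$, $G=(M-i\eta)^{-1}$ and $Y=\Im G$. Take two leaves and give their star bonds fresh uniform phases. For the resulting matrix they are a uniformly random pair among the remaining non-leaves. Only two diagonal entries of $M$ have changed, by $O_P(r^{-1/4})$. By \eqref{frac} this changes the block of $G$ at these leaves, and at uniformly random sites, by $o_P(1)$. So the $2\times2$ block of $G$ has asymptotically the same law at two leaves, at a leaf and a random site, and at two random sites.

Let $\mu_i$ be the uniform probability on the leaves of hub $i$ minus the uniform probability on all sites. We claim that, as $r\to\infty$,
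\begin{equation}\label{sample}
\sum_{u,v}\mu_i(u)\mu_i(v)Y_{uv}^2=o_P(1),\qquad\sum_u\mu_i(u)\Re G_{uu}=o_P(1).
\end{equation}
Multiply the kernels $Y_{uv}^2$ and $\Re G_{uu}\Re G_{vv}$ by $\chi(G_{uu})\chi(G_{vv})$, with $\chi$ continuous and compactly supported. They become bounded and remain positive semidefinite. By the previous paragraph their quadratic forms at $\mu_i$ have mean $o(1)$. Lemmas \ref{good} and \ref{tail} remove the cutoff, which proves \eqref{sample}.

The same comparison and \eqref{ward} show that the average of $|G_{uv}|^2$ over distinct leaves is $O_P(1/\ell)$. This also holds for a leaf and a marked vertex.

\emph{Step 3: the border becomes Gaussian.} Let $P$ be the spectral projection of $M$ on $[-\ell^2/V,\ell^2/V]$, and write
\[
M^{-1}=\Re G+\eta M^{-1}Y(1-P)+\eta M^{-1}YP .
\]
We insert this in $W^TM^{-1}W$ and $W^TM^{-1}Q$. Computing variances over the signs and using Step 2,
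\[
W^T(\Re G)W=V^{-1}\tr\Re G+O_P(\ell^{-1/2}),\qquad W^T(\Re G)Q=O_P(\ell^{-1/2}).
\]
The second operator has absolute value at most $Y/\ell$, and contributes $O_P(1/\ell)$ by \eqref{frac}.

The third operator contributes a linear and a quadratic function of $\sqrt V\,PW$. For fixed $\ell$ their dimension and coefficients are tight, by \eqref{ward} and $P\le2\ell^3Y/V$. Given $M$, $d$ and $|W|$, the columns of $\sqrt V\,PW$ are independent sums with random signs. Up to a factor $1+O(1/r)$, column $i$ has covariance $P+VP\diag(\mu_i)P$. By \eqref{sample},
\[
\|VP\diag(\mu_i)P\|_{HS}^2\le4\ell^6\sum_{u,v}\mu_i(u)\mu_i(v)Y_{uv}^2=o_P(1).
\]
The fourth powers of the norms of the summands add up to at most $C\ell^6r^{-2}\sum_{\rm leaves}Y_{uu}^2=o_P(1)$. By the central limit theorem, $\sqrt V\,PW$ is asymptotically a standard Gaussian matrix on the range of $P$.

The same three statements hold if $W$ has independent $N(0,1/V)$ entries, independent of $(M,d)$. As $\ell$ is arbitrary, we may use this Gaussian $W$ in \eqref{schur}. The inverse there causes no difficulty: $(d_1,\dots,d_N)$ has a density and is independent of the tight matrix $W^TM^{-1}W$. Hub $0$ drops out because $d_0\to\infty$.

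\emph{Step 4: the Gaussian model.} Now $W$ is Gaussian with $N$ columns. By rotation invariance we may replace $\diag(d_1,\dots,d_N)$ by ${\cal C}_N/s$. By \eqref{mob}, given $M$ and $W$, the matrix $\cal G$ has exactly the law ${\cal P}_{Q^TG_*Q}$, where
\[
G_*=(M-isWW^T)^{-1}=M^{-1}-M^{-1}W\Gamma W^TM^{-1},\qquad\Gamma=(W^TM^{-1}W+i/s)^{-1}.
\]
Note that $\|\Gamma\|\le s$ and $\Gamma^*\Gamma=-s\Im\Gamma$. Put now $\eta=m/V$ and $G=(M-i\eta)^{-1}$. We show that $Q^T(G_*-G)Q=o_P(1)$ as $N\to\infty$ with $m$ fixed.

Let $P$ now be the spectral projection on $[-\ell/V,\ell/V]$, and let $F=M^{-1}(1-P)$. Comparing $F$ with the resolvent at $i\ell/V$ and using \eqref{frac}, we get for a marked basis vector $e$
\[
\|Fe\|^2=O_P(V/\ell),\qquad\|F\|_{HS}^2=O_P(V^2/\ell),\qquad\tr F=O_P(V).
\]
Gaussian second moments then give
\[
s\|W^TFe\|^2=O_P(1/\ell),\qquad s\|W^TFW\|=O_P(s+\ell^{-1/2}).
\]
On the range of $P$ the Woodbury identity reads
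\[
PG_*P=\big(M+PW(W^TFW+i/s)^{-1}W^TP\big)^{-1}.
\]
By the law of large numbers $(V/N)PWW^TP-P=o_P(1)$. So the term added to $M$ is $-i\eta+O_P(\ell^{-1/2}/V)$. Since $\|G\|\le V$ and $\|Ge\|^2=O_P(V)$, we get $e^TP(G_*-G)Pe'=O_P(\ell^{-1/2})$.

Between $(1-P)e$ and $(1-P)e'$, both $G_*$ and $G$ give $e^TFe'+O_P(1/\ell)$. The mixed elements of $G$ vanish. Those of $G_*$ are at most
\[
\|\Gamma W^TM^{-1}Pe\|\,\|W^TFe'\|=(s\Im e^TPG_*Pe)^{1/2}\|W^TFe'\|=O_P(\ell^{-1/2}).
\]
Letting $\ell\to\infty$ proves the claim.

Thus the law of $\cal G$ is asymptotically the mixture of ${\cal P}_{Q^TGQ}$. Lemma \ref{local} holds for every sequence of weak potentials, and it completes the proof as $m\to\infty$.
\end{proof}

\section{Wavefunction statistics}

Let $h_0$ be $h$ with the bond $\{1,2\}$ deleted. Sums over $b$ in this section omit that bond. We write $[f]_p=(V^{-1}\sum_v|f_v|^p)^{1/p}$.

Since $J_b$ contains the factor $1/x_b$, we must first show that no small set of bonds dominates the moments. The reason is that large currents need a cycle of strongly resonant bonds, and such cycles are rare.

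\begin{lemma}\label{ui}
Let $\zeta$ be a fixed real vector supported on $\{1,2\}$, and $f=h_0^{-1}\zeta$. For all $p,R\ge1$,
\[
[f]_p=O_P(1),\qquad V^{-1}\sum_{|x_b|\le R}|J_b|^p=O_P(1).
\]
For $q>1/2$, the sum $V^{-1}\sum_{|x_b|>R}|J_b|^{2q}$ tends to zero in probability as $V\to\infty$ and then $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{ward}, $\|h_0^{-1}\|=O_P(V)$. The Ward identity at $\eta=1/V$ then gives $\|f\|^2=O_P(V)$. By \eqref{frac}, $f_1$ and $f_2$ are tight.

The vector $\zeta'=hf$ is supported on $\{1,2\}$. For any other vertex $v$, the restriction $f'$ of $f$ to the minor satisfies $f'=G^{(v)}(\zeta'-wf_v-i\eta f')$. Hence
\[
f_v^2\,{\cal D}_v\le4n\|f\|^2/V\qquad\text{with }{\cal S}=\{1,2\}.
\]
By Lemma \ref{tail}, $Vf_v^2/\|f\|^2$ has bounded moments on $\Omega$. With Lemma \ref{good} this proves $[f]_p=O_P(1)$.

For $|x_b|>\epsilon$ we use $|J_b|\le(|f_u|+|f_v|)/|x_b|$ and Cauchy--Schwarz. The number of bonds at a vertex with $|x_b|\le R$ has bounded second moment. The second moment of $\sum_u|x_{vu}|^{-2q}1(|x_{vu}|>R)$ tends to zero as $R\to\infty$. This settles all bonds with $|x_b|>\epsilon$.

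Call the remaining bonds strong. They form a random graph of mean degree at most $2\epsilon/\pi$. For $\epsilon<1$ its cluster sizes have bounded moments, and it is a forest outside probability $C\epsilon^3$. Write the equation $h_0f=\zeta$ as
\[
\sum_{u:\ |x_{vu}|\le\epsilon}\frac{f_v-\sigma_{vu}f_u}{x_{vu}}=\zeta_v-(Kf)_v,
\]
which defines the matrix $K$. The summands on the left are $\pm J_b$. On a tree cluster, induction from the leaves bounds each $|J_b|$ by the sum of $|\zeta_v|+|(Kf)_v|$ over the cluster. Since $\epsilon$ is arbitrary, by H\"older's inequality it suffices to show that $[Kf]_p=O_P(1)$ for all $p$.

The diagonal entries of $K$ are sums of independent, symmetric, bounded terms with bounded total variance. They have bounded moments. The entries of $K$ on strong bonds are $O(V^{-2})$. Split the other entries into matrices $K_j$, $j\ge-C_\epsilon$, with moduli in $(2^{-j-1},2^{-j}]$. A given entry belongs to $K_j$ with probability at most $C2^j/V$. So the absolute row sums $s_j(v)$ have moments bounded uniformly in $j$, also after conditioning on one entry.

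Below, $C_j$ denotes random variables with uniformly bounded means. Jensen's inequality gives $|(K_jg)_v|^p\le s_j(v)^{p-1}\sum_u|(K_j)_{vu}||g_u|^p$. Summing and using Cauchy--Schwarz,
\begin{equation}\label{Kp}
[K_jg]_p\le C_j[g]_{2p}\qquad\text{for all }g.
\end{equation}
The entries have independent signs. A subgaussian union bound over the $4^V$ pairs of sign vectors gives
\[
\E\|K_j\|_{\ell^\infty\to\ell^1}\le C\sqrt V\,\E\|K_j\|_{HS}\le CV2^{-j/2}.
\]
Apply this to the entries of $f$ of modulus below $2^{j/4}$, and \eqref{Kp} with $p=1$ to the others. We obtain $[K_jf]_1\le C_j2^{-j/4}(1+[f]_4^2)$. Interpolation with \eqref{Kp} yields $[K_jf]_p\le C_j2^{-c_pj}(1+[f]_{4p}^2)$ with $c_p>0$, which is summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence and uniqueness are in Lemma \ref{local}. Take first $f=h_0^{-1}\zeta$ with $\zeta=e_1\pm e_2$.

Prescribe $(x_l,\sigma_l)$, with $x_l\ne0$, on $j$ disjoint bonds $\{u_l,v_l\}$ that avoid $\{1,2\}$. Put $\xi_l=e_{u_l}-\sigma_le_{v_l}$. An unconditioned bond contributes $O_P(1/V)$ to $h$. So on the $2j+2$ vertices involved, the block of $h_0^{-1}$ is
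\[
\Big({\cal G}^{-1}+\sum_l\xi_l\xi_l^T/x_l+o_P(1)\Big)^{-1},
\]
with $\cal G$ as in Proposition \ref{real}. By \eqref{mob}, its matrix elements between $\zeta,\xi_1/x_1,\dots,\xi_j/x_j$ are asymptotically Lorentzian with a diagonal parameter. The imaginary parts of that parameter are $\Im(Z_0+Z_0')$ and
\[
\beta_l=\frac{\Im(Z_l+Z_l')}{|x_l+Z_l+Z_l'|^2},\qquad l=1,\dots,j,
\]
where all the $Z$'s are independent copies of $Z$. Hence the currents $J_l=\xi_l^Tf/x_l$ converge jointly to $(\Im(Z_0+Z_0')\beta_l)^{1/2}\,{\cal C}_{0l}$.

The laws of $({\cal C}_{01},\dots,{\cal C}_{0j})$ are rotation invariant, consistent in $j$, and have densities. By Schoenberg's theorem \cite{Sch} they are those of independent standard Gaussians ${\cal N}_l$ times one independent positive factor. Therefore
\begin{equation}\label{gauss}
(J_l)_{l\le j}\longrightarrow\big(\rho\sqrt{\beta_l}\,{\cal N}_l\big)_{l\le j}\quad\text{in law},
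\end{equation}
where $\rho>0$ is independent of the rest, and its law does not depend on $j$ or on the $x_l$.

Let $\Phi(x,J)$ be bounded and continuous with bounded support in $x$. Expand the $j$-th moment of $V^{-1}\sum_b\Phi(x_b,|J_b|)$. Tuples of bonds that meet each other or $\{1,2\}$ contribute $O(1/V)$. For the others we use \eqref{gauss} and dominated convergence. All moments converge to those of the bounded variable
\[
\int\frac{dx}{2\pi}\,\E\big[\Phi(x,\rho\sqrt\beta\,|{\cal N}|)\,\big|\,\rho\big].
\]
This gives convergence in law, jointly for finitely many $\Phi$.

Lemma \ref{ui} extends the convergence to $\Phi=|J|^{2q}$ for $q>1/2$, and shows that the limit is finite. By \eqref{AJ} we may replace $|J_b|$ by ${\cal A}_b/V$, because the $2q$-th powers of the errors add up to $O_P(V^{2-2q})$, which is negligible compared with $V$. Now
\[
\E|{\cal N}|^{2q}=\frac{2^q\Gamma(q+\frac12)}{\sqrt\pi},\qquad
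\int\Big(\frac Y{x^2+Y^2}\Big)^qdx=\frac{\sqrt\pi\,\Gamma(q-\frac12)}{\Gamma(q)}\,Y^{1-q}.
\]
So, jointly for finitely many $q$,
\begin{equation}\label{mom}
\frac1V\sum_b({\cal A}_b/V)^{2q}\longrightarrow\tfrac12\kappa_q\rho^{2q}\quad\text{in law},\qquad\kappa_1=1.
\end{equation}
The factor $\rho$ cancels in ${\cal I}_q=2\sum{\cal A}_b^{2q}/(2\sum{\cal A}_b^2)^q$. Thus $V^{q-1}{\cal I}_q\to\kappa_q$ in probability for both vectors $h_0^{-1}(e_1\pm e_2)$.

Finally consider the true eigenfunction in \eqref{rule}. Let $V\zeta_1$ and $V\zeta_2$ be its outgoing derivatives, divided by $k$, at the two ends of the bond $\{1,2\}$. Then $h_0f=\zeta\ne0$. Solving on that bond gives
\[
|\zeta_2+\sigma_{12}\zeta_1|=|f_1+\sigma_{12}f_2|\,\frac{|\sin\theta_{12}|}{V(1+|\cos\theta_{12}|)}=O_P(|\zeta|/V).
\]
For either root we can therefore normalize so that $\zeta=e_1-\sigma_{12}e_2+O_P(1/V)e_2$. The $2q$-th root of the left side of \eqref{mom} is a seminorm in $f$, and it is tight for $h_0^{-1}e_2$ by Lemma \ref{ui}. So the correction is negligible. The bond $\{1,2\}$ itself has $({\cal A}_{12}/V)^2=\zeta_1^2+f_1^2/V^2=O_P(1)$, and is negligible too.

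Hence $V^{q-1}{\cal I}_q\to\kappa_q$ in probability under \eqref{rule}. The upper density in the theorem is at most the probability of the corresponding closed event, which does not depend on the lengths. Since $\E y=1$ and $y$ is not constant, Jensen's inequality gives $\E(y+y')^{-1}>1/2$, that is, $\kappa_2>3/4$.
\end{proof}

Formula \eqref{gauss} shows what the period-two orbits do and do not capture. Each bond is a resonance of half-width $(y+y')/V$ in $\theta_b$, multiplied by the square of a real Gaussian. The period-two approximation gives every bond the classical decay rate $4/V$, which amounts to setting $y=y'=1$. Even with the correct Gaussian factor it yields only $V{\cal I}=3/4$. In fact the widths fluctuate by order one, because a wave that leaves a bond can return through the tree of resonant bonds around it. For typical eigenfunctions Kaplan's factor therefore has the limit
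\[
F=4\kappa_2=6\,\E\frac1{y+y'}>3 .
\]

\section{Conclusions and outlook}

We have found the exact leading behaviour of all moments ${\cal I}_q$, $q>1/2$, of typical eigenfunctions on fully connected Neumann graphs. Such an eigenfunction occupies of order $V\sim\sqrt{2B}$ bonds, whatever the incommensurate lengths are.

This sharpens the picture of \cite{SK,K05} in two ways. The distribution of $V{\cal I}$ collapses to the point $\kappa_2$, so no rescaling by a factor gives a non-degenerate limit of the bulk. And the position of the bulk is fixed by the cavity equation, with the shortest orbits alone giving too small a value. Strong scars, with $\cal I$ of order one, belong to the exceptional set of vanishing density.

The theorem concerns convergence in probability. For the spectral mean it gives $\liminf V\langle{\cal I}\rangle\ge\kappa_2$, and equality would need a stronger bound on the exceptional eigenfunctions. We have not evaluated $\kappa_2$ numerically or obtained a rate of convergence. The size of the fluctuations around $\kappa_2$ is a natural next question.

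\end{document}
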